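\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm0}{Theorem}[section]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\rbar}{\overline r}
\newcommand{\tv}{{\tilde v}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Iw}{{\mathcal I}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

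\title{Principal series in mod $p$ automorphic forms and fixed points of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The mod $p$ Langlands correspondence for $\GL_2(\Qp)$ is realized in the cohomology of modular curves (\cite{Co}, \cite{Em2}). For $\GL_n(\Qp)$, Breuil and Herzig proposed in \cite{BH} a description of the part of the expected correspondence which is built from principal series. They attached to a generic upper triangular Galois representation $\overline\rho$ a representation $\Pi(\overline\rho)^{\ord}=\oplus_{w\in W_C}\Pi(\overline\rho)_{C,w}$, and they found its summands in spaces of mod $p$ automorphic forms. The purpose of this note is to give a simpler proof of their theorem, which does not rely on the classification of mod $p$ representations of $\GL_n(\Qp)$.

Let $n\geq2$ and let $F/F^+$ be a CM extension, unramified at all finite places, with $p$ totally split in $F$. Choose a place $\tv$ of $F$ above each place $v|p$ of $F^+$. Let ${\mathbf G}/F^+$ be a definite unitary group in $n$ variables, split by $F$ and quasi-split at all finite places, so that $G:={\mathbf G}(F^+\otimes\Qp)\cong\prod_{v|p}\GL_n(\Qp)$. Let $k$ be a finite field of characteristic $p$ and $S(U^p,k)$ the space of $k$-valued automorphic forms on $\mathbf G$ of tame level $U^p$. A representation $\rbar:\Gal(\overline F/F)\to\GL_n(k)$ defines a maximal ideal $\m$ of the Hecke algebra away from a finite set of places $\Sigma$ (\S\ref{setting}). The superscript ``ord'' denotes the largest subrepresentation whose irreducible subquotients are subquotients of principal series. An upper triangular local representation is \emph{generic} if no ratio of two of its diagonal characters (with distinct indices) is $1$ or $\omega^{\pm1}$, where $\omega$ is the mod $p$ cyclotomic character.

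\begin{thm0}\label{main}
Let $\rbar:\Gal(\overline F/F)\to\GL_n(k)$ be continuous and absolutely irreducible, with $\rbar_\tv$ upper triangular and generic for all $v|p$.\\
\textup{(i)} For every sufficiently small $U^p$ and every $\Sigma$ as in \S\ref{setting}, there are integers $d_w\geq0$, indexed by $w=(w_v)\in\prod_{v|p}W_{C_v}$, and an essential $G$-equivariant injection
$$\bigoplus_{w}\Big(\bigotimes_{v|p}\big(\Pi(\rbar_\tv)_{C_v,w_v}\otimes\omega^{n-1}\circ\det\big)\Big)^{\oplus d_w}\hookrightarrow S(U^p,k)[\m]^{\ord}.$$
\textup{(ii)} Suppose also that $\rbar$ is modular and ordinary, that it remains absolutely irreducible over $F(\zeta_p)$, that $p>2n+2$ and that $\zeta_p\notin F$. Then $U^p$ and $\Sigma$ can be chosen so that all $d_w$ are positive.
\end{thm0}

This contains the main theorem of \cite{BH} (Theorem 1.1 there; see Remark \ref{level} for its more precise form, Theorem 4.4.7). In \cite{BH} genericity is imposed on inertia. The authors expected this to be unnecessary, and we do not need it.

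The proof in \cite{BH} goes through Serre weights. It uses the mod $p$ Satake transform, the comparison between compact and parabolic induction (\cite[Thm.\ 3.1]{He}), the Hecke eigenvalues of the constituents of principal series given by the classification (\cite[Cor.\ 9.13]{He}), the irreducibility criterion of \cite{Ol1} and \cite{Ab}, and the theory of ordinary parts (\cite{Em1}). We use none of these results. They are replaced by two elementary arguments on the flag variety.

The first (\S\ref{maps}) writes the map from a principal series attached to a $U_p$-eigenvector as a Riemann sum. The second (\S\ref{sub}) is the main point. We restrict the functions in a principal series to the finitely many fixed points of the torus. Since there is no Haar measure in characteristic $p$, this restriction detects strict inclusions of subrepresentations. One identity between $2\times2$ matrices then shows that every subrepresentation is generated by its pro-$p$ Iwahori invariants, and it also gives the irreducibility criterion. As a result we never need to know the constituents of a reducible principal series. A single global statement (Proposition \ref{only}), proved by lifting to weight $0$, gives both the existence of the injection and the fact that it is essential.

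Let us say what is borrowed. Corollary \ref{extend} is Pa\v{s}k\=unas's argument from \cite[\S4.3]{BH}, carried over to pro-$p$ Iwahori invariants. We quote Vign\'eras's description of the centre of the pro-$p$ Iwahori--Hecke ring (\cite{Vi1}); that this centre can take the place of the spherical Hecke algebras is the theme of \cite{Ol2}. The arithmetic results that we quote are stated in \S\ref{setting}. They come from the same works as in \cite{BH}, and we do not simplify them. In particular the positivity of the $d_w$ is a companion forms theorem, which we obtain by the method of Gee and Geraghty (\cite{GG}). No statement proved in \cite{BH} is used.

Among later works, Hauseux \cite{Ha} characterizes the $\Pi(\overline\rho)_{C,w}$ intrinsically, Bergdall and Chojecki \cite{BC} study the $p$-adic analogue for $n=3$, and Enns \cite{En} shows, building on the theorem of \cite{BH}, that the $d_w$ are equal at a suitable level. We do not consider these questions.

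We end with notation. We fix a finite extension $E\subseteq\Qpbar$ of $\Qp$ with integers $\mathcal O$ and residue field $k$. Uniformizers correspond to geometric Frobenius elements, and the cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$. In $G=\prod_v\GL_n(\Qp)$, let $B=TN$ and $B^-=TN^-$ be the upper and lower triangular subgroups, $W$ the permutation matrices and $K=\prod_v\GL_n(\Zp)$. A subscript $0$ denotes intersection with $K$. Let $\Iw$ (resp.\ $\Iw_1$) be the subgroup of elements of $K$ which are upper triangular (resp.\ upper unipotent) mod $p$. Let $T^+$ (resp.\ $T^{++}$) be the set of $t\in T$ such that $\val(t_{v,i})$ decreases weakly (resp.\ strictly) with $i$ for each $v$. Both generate the group $T$. We put $\nu(a):=(\diag(a^{n-1},\dots,a,1))_v$ and $z:=\nu(p)$. For a smooth character $\chi=(\chi_{v,i})$ of $T$, we write $I(\chi):=\Ind_{B^-}^G\chi$ for the unnormalized smooth induction, with $G$ acting by right translation.

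\section{Principal series of $G$}\label{local}

This section is purely local. It applies to any finite product $G$ of copies of $\GL_n(\Qp)$.

\subsection{Maps out of a principal series}\label{maps}

We describe these maps by eigenvectors and deduce an extension property.

Let $X$ be a smooth representation of $G$. For $t\in T^+$ and $x\in X^{N_0}$ put
$$U_tx:=\sum_{u\in N_0/tN_0t^{-1}}utx.$$
These operators commute. They preserve $X^{\Iw_1}$, where $U_t$ is the double coset operator $[\Iw_1t\Iw_1]$. We call $x\in X^{N_0}$ a \emph{$\chi$-eigenvector} if $U_tx=\chi(t)x$ for all $t\in T^+$.

We identify $\CC_c^\infty(N)$ with the functions in $I(\chi)$ supported in $B^-N$, and set $\phi:=1_{N_0}$. Then $t\phi=\chi(t)1_{tN_0t^{-1}}$, so $\phi$ is a $\chi$-eigenvector and $N_0T^+\phi$ spans $\CC^\infty(N_0)$. By a partition of unity, $\phi$ generates $I(\chi)$. If $\chi$ is trivial on $T\cap\Iw_1$, which is automatic over $k$, then $\phi$ is fixed by $\Iw_1$. In that case, as $G=\coprod_{w\in W}B^-w\Iw_1$, an element of $I(\chi)^{\Iw_1}$ is determined by its values on $W$, and these are arbitrary.

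For admissible $X$ over $k$, the following is a case of Emerton's adjunction \cite[Thm.\ 4.4.6]{Em1} (see \cite{HMSH} for related comparison results). We prove it directly.

\begin{prop}\label{adj}
Over any field, $\Phi\mapsto\Phi(\phi)$ is a bijection from $\Hom_G(I(\chi),X)$ to the space of $\chi$-eigenvectors of $X$.
\end{prop}
\begin{proof}
Only surjectivity remains. Let $x$ be a $\chi$-eigenvector. For $m\geq1$ put
$$N_m:=z^mN_0z^{-m},\quad K_m:=K\cap z^mKz^{-m}=N_0^-T_0N_m,\quad x_m:=\chi(z)^{-m}z^mx.$$
Then $x_m=\sum_{u\in N_m/N_{m+1}}ux_{m+1}$. The vector $x_m$ is fixed by $N_m$, and $T_0$ acts on it by $\chi$. For large $m$ it is also fixed by $N_0^-$, since $x$ is smooth. Given $f\in I(\chi)$, its restriction to $K$ is left $N_m$-invariant for large $m$. Hence
$$\Phi(f):=\sum_{g\in K_m\backslash K}f(g)\,g^{-1}x_m\qquad(m\gg0)$$
is well defined, independent of $m$ and $K$-equivariant. For $t\in T^+$ and large $m$,
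$$\Phi(t\phi)=\chi(t)\sum_{u\in tN_0t^{-1}/N_m}ux_m=\chi(tz^{-m})\,t\,U_{t^{-1}z^m}x=tx.$$
So $\Phi$ commutes with the monoid $N_0T^+$ on $\CC^\infty(N_0)$.

Consider the $b\in B^-$ such that $\Phi(bf)=b\Phi(f)$ for all $f$ supported in some neighbourhood, depending on $b$, of the base point of $B^-\backslash G$. They form a group, because $B^-$ fixes that point. This group contains $T^+$ and $N_0^-$, so it is $B^-$. Now let $g\in G$ and $h\in K$, and write $gh^{-1}=h'b$ with $h'\in K$ and $b\in B^-$. If $f$ is supported close enough to $B^-h$, then $hf$ is supported close to the base point, and
$$\Phi(gf)=h'\Phi(bhf)=h'b\Phi(hf)=g\Phi(f).$$
By compactness of $B^-\backslash G$, every element of $I(\chi)$ is a finite sum of such $f$, for various $h$.
\end{proof}

\begin{cor}\label{extend}
Let $X$ be a smooth representation of $G$ over $k$ which is injective as a smooth representation of $K$, with $\dim X^{\Iw_1}<\infty$ and $\Hom_G(I(\chi),X)=0$. If $\pi'\subseteq\pi$ are smooth representations with $\pi/\pi'\cong I(\chi)$, then every $G$-map $\pi'\to X$ extends uniquely to $\pi$.
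\end{cor}
\begin{proof}
Uniqueness is clear. For existence we must split the pushout $0\to X\to X'\to I(\chi)\to0$. It splits over $K$, so its $\Iw_1$-invariants form an exact sequence of finite-dimensional spaces. By Proposition \ref{adj}, the generalized $\chi$-eigenspace of the $U_t$ in $X^{\Iw_1}$ is zero. Those of $X'^{\Iw_1}$ and $I(\chi)^{\Iw_1}$ are therefore isomorphic, and $\phi$ lifts to a $\chi$-eigenvector of $X'$. Proposition \ref{adj} turns this lift into a section.
\end{proof}

\subsection{Restriction to the fixed points of the torus}\label{sub}

We study the subrepresentations of $I(\chi)$ for $\chi:T\to k^\times$. All functions take values in $k$.

\begin{lem}\label{haar}
Let $\Gamma:=1+p\Zp$ act on $\Qp^d$ by $\gamma\cdot(y_i)=(\gamma^{a_i}y_i)$, where the $a_i$ are nonzero integers. A $\Gamma$-invariant linear map $\mu$ from $\CC_c^\infty(\Qp^d)$ to a $k$-vector space factors through evaluation at $0$.
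\end{lem}
\begin{proof}
Suppose $f(0)=0$. Cutting $\Qp^d\setminus\{0\}$ according to the first index at which $|y_i|$ is maximal, we may assume that one coordinate $y_i$ does not vanish on the support of $f$. Choose $\gamma\in\Gamma$ fixing $f$ with $c:=\gamma^{a_i}\neq1$. Then $c$ has order $p$ in $\Qp^\times/(1+p(c-1)\Zp)$, so there is an open and closed $\Omega\subseteq\Qp^\times$ with $\Qp^\times=\coprod_{j=0}^{p-1}c^j\Omega$. For $f':=f\cdot1_{y_i\in\Omega}$ we get $f=\sum_{j=0}^{p-1}\gamma^jf'$, whence $\mu(f)=p\mu(f')=0$.
\end{proof}

\begin{prop}\label{gen}
\textup{(i)} Every subrepresentation $A$ of $I(\chi)$ is generated by $A^{\Iw_1}$.\\
\textup{(ii)} If $\chi_{v,i}\neq\chi_{v,i+1}$ for all $v$ and $i$, then $I(\chi)$ is irreducible.
\end{prop}
\begin{proof}
Let $\widetilde T:=TW$ and let $e:I(\chi)\twoheadrightarrow\Ind_T^{\widetilde T}\chi$ be restriction of functions to $\widetilde T$. It is $\widetilde T$-equivariant, and it is bijective on $I(\chi)^{\Iw_1}$.

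\medskip\noindent
Step 1: We show that subrepresentations $A\subseteq A'$ with $e(A)=e(A')$ are equal.\\
It suffices to see that $\dim e(A)$ is the length of $A|_B$. Order $W=\{w_1,w_2,\dots\}$ by non-decreasing length. Let $V_i\subseteq I(\chi)$ be the space of functions vanishing outside the open set $\bigcup_{j\leq i}B^-w_jB$, and let $N^i:=N\cap w_i^{-1}Nw_i$. Then $f\mapsto f(w_i\,\cdot)$ identifies $V_i/V_{i-1}$ with $\CC_c^\infty(N^i)$. Here $N^i$ acts by translation, and $T$ acts by conjugation twisted by a character.

This $B$-representation is irreducible. Indeed, applying a power of $z$, a nonzero subrepresentation contains a nonzero function supported in $N^i_0$. As $N_0^i$ is pro-$p$, it then contains $1_{N^i_0}$, whose translates under $N^iT$ span $\CC_c^\infty(N^i)$.

The length $\ell$ of $A|_B$ is thus the number of $i$ such that $A\cap V_i$ surjects onto $V_i/V_{i-1}$. For each such $i$, some $f\in A$ has $f(w_i)=1$ and $f(w_j)=0$ for all $j>i$. Hence $\dim e(A)\geq\ell$. On the other hand, $e|_A$ factors through the $\nu(\Gamma)$-coinvariants of $A$. Those of each $\CC_c^\infty(N^i)$ have dimension at most $1$, by Lemma \ref{haar} with the matrix entries as coordinates. Since coinvariants are right exact, $\dim e(A)\leq\ell$.

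\medskip\noindent
Step 2: We compute in $\GL_2$.\\
In the $2\times2$ block of a simple root $\alpha$, put
$$u^+:=\smat{1&1\\0&1},\quad u^-:=\smat{1&0\\1&1},\quad s:=\smat{0&-1\\1&0},\quad D:=u^--su^+\in k[G],$$
so that $u^-=u^+su^+$. Let $f\in I(\chi)$ and $w\in\widetilde T$. If $w(\alpha)<0$, then $wu^+w^{-1}\in N^-$, so $f(wu^-)=f(wsu^+)$. If $w(\alpha)>0$, then similarly $f(wu^-)=f(w)$ and $f(wsu^+)=f(ws)$. Writing $1_\alpha$ for the indicator function of $\{w\in\widetilde T:w(\alpha)>0\}$, we obtain
\begin{equation}\label{fold}
e(Df)=1_\alpha\cdot\big(e(f)-s\,e(f)\big).
\end{equation}

\noindent
Step 3: We prove (i).\\
The space $A^\sharp:=A+\ker e$ is stable under $\widetilde T$, and under $D$ by (\ref{fold}). Put
$$A':=\{f\in I(\chi):\Iw f\subseteq A^\sharp\},$$
so that $A\subseteq A'\subseteq A^\sharp$. Clearly $A'$ is stable under $\Iw$. It is stable under the element $\smat{0&1_{n-1}\\p&0}$ of each factor of $G$, which lies in $\widetilde T$ and normalizes $\Iw$. For $f\in A'$ we have $u^-f=Df+su^+f\in A^\sharp$. Since $s^{-1}\Iw s\subseteq\Iw\cup T_0u^-\Iw$, as one sees mod $p$, it follows that $A'$ is also stable under $s$. As $\alpha$ varies, all these elements generate $G$. So $A'$ is a subrepresentation, and $A'=A$ by Step 1.

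Now $\Iw=T_0\Iw_1$, so $A'$ contains $I(\chi)^{\Iw_1}\cap A^\sharp$. Hence $e(A^{\Iw_1})=e(A)$. Applying Step 1 to the subrepresentation generated by $A^{\Iw_1}$ gives (i).

\medskip\noindent
Step 4: We prove (ii).\\
If $A\neq0$, there is $a\in e(A)$ with $a(1)\neq0$. As $T$ acts diagonally on $\Ind_T^{\widetilde T}\chi$, we may assume that it acts on $a$ by $\chi$. By (\ref{fold}), $e(A)$ contains $1_\alpha\cdot a-1_\alpha\cdot sa$. The torus acts on these two terms by the distinct characters $\chi$ and $s(\chi)$, so $1_\alpha\cdot a\in e(A)$. Repeating this for each simple root, we find a nonzero element of $e(A)$ supported on $T$. Its translates span $\Ind_T^{\widetilde T}\chi$, and $A=I(\chi)$ by Step 1.
\end{proof}

\begin{rem}
Part (ii) is due to Ollivier \cite{Ol1}, and the irreducibility of the $V_i/V_{i-1}$ to Vign\'eras \cite{Vi2}. Statements such as (i) are usually derived from the explicit description of the constituents (see \cite{GK}, \cite{He}, \cite{AHV}). We do not know a reference for the argument above.
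\end{rem}

\subsection{Central Hecke operators}\label{centre}

We recall operators which recover $\chi$ from any nonzero vector of $I(\chi)^{\Iw_1}$.

Let $\mathcal H:=\Z[\Iw_1\backslash G/\Iw_1]$. The map $t\mapsto U_t$ extends from $T^+$ to a homomorphism $T\to\mathcal H[1/p]^\times$. Put $h(t):=\sum_{v,i}(n-i)\val(t_{v,i})$ and $t^w:=wtw^{-1}$. We use the integral form of Bernstein's description of the centre (\cite{Vi1}, see also \cite[\S1.1.3]{Ol2}): \emph{for $t\in T^{++}$, the elements
$$\theta_w(t):=p^{h(t)-h(t^w)}U_{t^w}\qquad(w\in W)$$
belong to $\mathcal H$, and $Z_t:=\sum_{w\in W}\theta_w(t)$ is central.}

In characteristic $0$, the operator $\theta_w(t)$ acts on an $\Iw_1$-fixed $\xi$-eigenvector by $\xi^{(w)}(t)$, where $\xi^{(w)}$ is the character $t\mapsto p^{h(t)-h(t^w)}\xi(t^w)$ of $T$.

\begin{lem}\label{scalar}
For $\chi:T\to k^\times$ and $t\in T^{++}$, the operator $Z_t$ acts on $I(\chi)^{\Iw_1}$ by $\chi(t)$. In particular $I(\chi)\cong I(\chi')$ implies $\chi=\chi'$.
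\end{lem}
\begin{proof}
Let $\xi:T\to E^\times$ be the Teichm\"uller lift of $\chi$. As $\phi$ generates $I(\xi)$, averaging over $\Iw_1$ shows that it generates $I(\xi)^{\Iw_1}$ over $\mathcal H\otimes E$. So the central element $Z_t$ acts on this space by $\sum_w\xi^{(w)}(t)$. This scalar lifts $\chi(t)$, because $h(t)>h(t^w)$ for $w\neq1$. Finally, the $\mathcal O$-valued functions in $I(\xi)^{\Iw_1}$ reduce onto $I(\chi)^{\Iw_1}$.
\end{proof}

\section{The representations $\Pi_w$}

We recall the definition of the representations in Theorem \ref{main} and determine their socles. From now on $\rbar$ is as in that theorem.

\subsection{Invariant flags}\label{flags}

We interpret the indexing set in terms of the $\rbar_\tv$.

Let $\psi_{v,1},\dots,\psi_{v,n}$ be the diagonal characters of $\rbar_\tv$. A set $C'$ of positive roots $(i,j)$ of $\GL_n$ is \emph{closed} if the matrices supported on $C'$ and the diagonal form an algebra $\mathfrak b_{C'}$. Let $C_v$ be the smallest closed set such that $\rbar_\tv$ takes values in $\mathfrak b_{C_v}$. We conjugate $\rbar_\tv$ by an upper triangular matrix so that $|C_v|$ is minimal; the good conjugates of \cite[\S3.2]{BH} have this property by definition. We view $C:=\coprod_vC_v$ as a set of roots of $G$ and put
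$$W_C:=\{w\in W:w^{-1}(\alpha)>0\ \text{for all }\alpha\in C\}=\prod_vW_{C_v}.$$

\begin{lem}\label{flag}
Over any extension of $k$, the ordered tuples of characters given by the invariant full flags of $\rbar_\tv$ are the $(\psi_{v,w_v(i)})_i$ with $w_v\in W_{C_v}$.
\end{lem}
\begin{proof}
Let $\mathfrak a\subseteq\mathfrak b_{C_v}$ be the span of the image of $\rbar_\tv$. Since the $\psi_{v,i}$ are distinct, the projection of $\mathfrak a$ to the diagonal is surjective. Its kernel is nilpotent, so the diagonal matrix units $E_{ii}$ lift to orthogonal idempotents $e_i\in\mathfrak a$. The upper unipotent matrix $b:=\sum_iE_{ii}e_i$ satisfies $be_ib^{-1}=E_{ii}$. Thus $b\mathfrak ab^{-1}$ contains the diagonal matrices and is of the form $\mathfrak b_{C'}$. By minimality $|C'|\geq|C_v|$, which forces $\mathfrak a=\mathfrak b_{C_v}$. The full flags stable under this algebra are the coordinate flags indexed by $W_{C_v}$.
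\end{proof}

For any $w\in W$, define $\chi_w:T\to k^\times$ by
$$(\chi_w)_{v,i}:=\psi_{v,w_v(i)}\,\omega^{i-1}.$$
By genericity, Proposition \ref{gen}(ii) and Lemma \ref{scalar}, the $I(\chi_w)$ are irreducible and pairwise non-isomorphic.

\subsection{Construction and socle}\label{cons}

We fix $w\in W_C$ and recall the construction of \cite[\S\S3.3--3.4]{BH}, including the twist by $\omega^{n-1}\circ\det$.

Let $J$ run over the sets of pairwise orthogonal simple roots of $G$ with $w(J)\subseteq C$, and put $s_J:=\prod_{\alpha\in J}s_\alpha$. As $(ws_J)^{-1}w(\alpha)=-\alpha$ for $\alpha\in J$, we have
\begin{equation}\label{out}
ws_J\notin W_C\quad\text{if }J\neq\varnothing.
\end{equation}
The standard Levi subgroup $M_J$ is a product of $2\times2$ blocks, one for each $\alpha\in J$, and of $1\times1$ blocks. On the block of $\alpha$, the characters $\chi_w$ and $\chi_{ws_\alpha}$ induce principal series $I_\alpha$ and $I'_\alpha$ of $\GL_2(\Qp)$. They are irreducible and non-isomorphic by \S\ref{local}. The construction starts from the non-split extension
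$$0\to I_\alpha\to\mathcal E_\alpha\to I'_\alpha\to0$$
occurring in the correspondence for $\GL_2(\Qp)$. We shall only use that it is non-split. Let $\widetilde\Pi_J$ be the tensor product of the $\mathcal E_\alpha$, $\alpha\in J$, and of the components of $\chi_w$ on the $1\times1$ blocks. Put $\Pi_J:=\Ind_{M_JB^-}^G\widetilde\Pi_J$. Induction in stages gives compatible inclusions $\Pi_{J'}\subseteq\Pi_J$ for $J'\subseteq J$, and one defines
$$\Pi_w:=\varinjlim_J\Pi_J.$$
Since induction and inductive limits commute with tensor products over $v$, this is the representation $\bigotimes_v\big(\Pi(\rbar_\tv)_{C_v,w_v}\otimes\omega^{n-1}\circ\det\big)$ of Theorem \ref{main}.

\begin{lem}\label{socle}
The representation $\Pi_w$ has finite length. Its constituents are the $I(\chi_{ws_J})$, each occurring once, and its socle is $\Pi_\varnothing=I(\chi_w)$.
\end{lem}
\begin{proof}
By exactness of induction, $\Pi_J$ has length $2^{|J|}$ and its quotient by $\sum_{J'\subsetneq J}\Pi_{J'}$ is $I(\chi_{ws_J})$. Choose a linear complement $X_J$ of that sum. Adding the $\Pi_{J'}$ one at a time, in order of increasing $|J'|$, raises the length by at most $1$ at each step, hence by exactly $1$. Therefore $\Pi_J=\oplus_{J'\subseteq J}X_{J'}$, and $\Pi_w=\oplus_JX_J$. So the $\Pi_J$ embed in $\Pi_w$ and the constituents are as stated.

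Suppose $I(\chi_{ws_J})$ embeds in $\Pi_w$ with $J\neq\varnothing$. Let $\tau$ be the quotient of $\widetilde\Pi_J$ obtained by replacing each $\mathcal E_\alpha$ by $I'_\alpha$. By multiplicity one the embedding lands in $\Pi_J$, and it yields a section $\sigma$ of $\Pi_J\to\Ind_{M_JB^-}^G\tau$. Let $N'$ be the unipotent radical of $M_JB$. The functions supported in $M_JB^-N'$ give an $M_J$-equivariant map
$$\CC_c^\infty(N')\otimes\tau\longrightarrow\widetilde\Pi_J,\qquad f\longmapsto\sigma(f)(1).$$
Map $\Gamma$ to the centre of $M_J$ by a cocharacter with nonzero weights on $N'$. It acts trivially on $I_\alpha$ and $I'_\alpha$. As these are non-isomorphic, it acts trivially on $\mathcal E_\alpha$, hence on $\widetilde\Pi_J$. By Lemma \ref{haar}, $\sigma(f)(1)$ depends only on $f(1)$, and we obtain an $M_J$-equivariant section $\tau\to\widetilde\Pi_J$. But on the block of $\alpha\in J$, the source is a direct sum of copies of $I'_\alpha$ and the target is a direct sum of copies of $\mathcal E_\alpha$. This contradicts the fact that $\mathcal E_\alpha$ is non-split.
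\end{proof}

\section{Local-global compatibility}

We determine which principal series contribute to the $\rbar$-part of the space of automorphic forms, and then prove Theorem \ref{main}.

\subsection{Automorphic forms and Galois representations}\label{setting}

We define the global objects and state the arithmetic results that we quote.

Let $U^p\subseteq{\mathbf G}({\mathbb A}_{F^+}^{\infty,p})$ be a compact open subgroup. We take it \emph{sufficiently small}, meaning that the projection of $U^pK$ to some finite place is torsion-free. Then $K$ acts freely, with finitely many orbits, on $Y:={\mathbf G}(F^+)\backslash{\mathbf G}({\mathbb A}_{F^+}^\infty)/U^p$. So $S:=S(U^p,k)=\CC^\infty(Y,k)$ is, as a representation of $K$, a finite sum of copies of $\CC^\infty(K,k)$. In particular it is admissible and injective.

Let $\Sigma$ be a finite set of places of $F^+$ containing those above $p$ and the split places where $\rbar$, $U^p$ or the chosen integral model of $\mathbf G$ is ramified. Let $\TT$ be the polynomial $\mathcal O$-algebra on the usual Hecke operators $T_y^{(j)}$, $1\leq j\leq n$, at the places $y$ of $F$ that are split over $F^+$ and not above $\Sigma$. The ideal $\m$ is the kernel of the map $\TT\to k$ under which $\sum_{j=0}^n(-1)^j{\rm N}(y)^{j(j-1)/2}T_y^{(j)}X^{n-j}$ (with $T_y^{(0)}=1$) becomes the characteristic polynomial of $\rbar({\rm Frob}_y)$. The localization $S_\m$ is a direct summand of $S$, so it is also admissible and injective over $K$.

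For a dominant weight $\lambda=(\lambda_{v,i})$, let $L(\lambda)$ be the algebraic representation of $G$ over $\Qpbar$ of highest weight $\lambda$. The locally algebraic vectors of $\CC^0(Y,E)\otimes_E\Qpbar$ form a direct sum of representations $\pi\otimes L(\lambda)$, where $\pi$ is the component at $p$ of an automorphic representation of $\mathbf G$ and $\TT$ acts by a character. We call such a summand a \emph{lift} of weight $\lambda$ and level $(U^p,\Sigma)$ if this character lifts $\TT\to\TT/\m$. The lift is \emph{unramified} if $\pi^K\neq0$.

Let $t_{v,j}\in T$ be $\diag(p1_j,1_{n-j})$ at $v$ and $1$ elsewhere. For a Serre weight $F(\lambda)$, the double coset $Kt_{v,j}K$ defines the standard Hecke operator $T_{v,j}$ on $\Hom_K(F(\lambda),S_\m)$. An \emph{ordinary vector of weight $F(\lambda)$} is a nonzero common eigenvector over $\overline k$ of the $T_{v,j}$, $1\leq j\leq n$, with nonzero eigenvalues. One says that $\rbar$ is \emph{modular and ordinary} if such a vector exists for some $F(\lambda)$, some $\Sigma$ and some $U^p=\prod U_v$ that is hyperspecial at all inert places.

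We use the following four results. Only the first is needed for Theorem \ref{main}(i).

\begin{itemize}
\item[(A)] (\cite[Thm.\ 7.2.1]{EGH}.) A lift $\pi\otimes L(\lambda)$ has an associated Galois representation $r$ lifting $\rbar$. Each $r_\tv$ is de Rham with Hodge--Tate weights $\lambda_{v,i}+1-i$, and is crystalline if the lift is unramified. If $\pi$ is a subquotient of $I(\xi)$, the semisimplified Weil--Deligne representation of $r_\tv$ is $\oplus_i\xi_{v,i}|\cdot|^{1-i}$.

\item[(B)] (\cite[Prop.\ 4.4.2]{EGH}, \cite[\S6.1]{GG}.) The automorphic forms of weight $\lambda$ and level $U^pK$ have a lattice, stable under $\TT$ and the operators $\lambda(t_{v,j})[Kt_{v,j}K]$, whose reduction contains the $\TT$-module $\Hom_K(F(\lambda),S)$. These operators induce the $T_{v,j}$ on it.

\item[(C)] (\cite[Lemmas 3.1.5, 3.1.7 and 3.1.8]{GG}.) Let $\overline\rho:\Gal(\Qpbar/\Qp)\to\GL_n(k)$ be upper triangular and generic with diagonal $(\mu_i)$. Let $a_1>\dots>a_n$ be integers with $\mu_i=\omega^{a_i}$ on inertia. Consider the crystalline lifts of $\overline\rho$ that can be triangularized with $i$-th diagonal character lifting $\mu_i$ and of Hodge--Tate weight $a_i$. They form a non-empty union of irreducible components of the generic fibre of the crystalline lifting ring with these weights.

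\item[(D)] (\cite[\S3]{BLGG}, a consequence of \cite[Thm.\ 4.4.1]{BLGGT}, transferred to $\mathbf G$ by \cite[Cor.\ 5.3, Thm.\ 5.4]{La}.) Assume that $p>2n+2$, that $\zeta_p\notin F$ and that $\rbar$ is absolutely irreducible over $F(\zeta_p)$. Assume that there is an unramified lift, of level hyperspecial at all inert places, whose $r_\tv$ are upper triangular. For $v|p$, let $\rho_v$ be an upper triangular crystalline lift of $\rbar_\tv$ with distinct Hodge--Tate weights. Then there is an unramified lift, of some level, such that $r_\tv$ and $\rho_v$ lie on the same irreducible component of the crystalline lifting ring for every $v|p$.
\end{itemize}
The hypotheses in the references for (D) are adequacy and potential diagonalizability. Here they follow from the appendix of \cite{Th} and from \cite[Lem.\ 1.4.3]{BLGGT}.

We also recall from \cite{BZ} that, over $\Qpbar$, the constituents of $I(\xi)$ depend only on the multisets $\{\xi_{v,i}|\cdot|^{1-i}\}_i$, and that $I(\xi)$ is irreducible if no two members of one multiset have ratio $|\cdot|$. In particular $I(\xi)$ and $I(\xi^{(w)})$ have the same constituents.

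We say that a lift $\pi\otimes L(\lambda)$ is \emph{ordinary of character $\xi\lambda$} if $\pi$ is a subquotient of $I(\xi)$ and the character $\xi\lambda$ of $T$ takes unit values. The next lemma is standard.

\begin{lem}\label{slopes}
The character of an ordinary lift reduces to $\chi_w$ for some $w\in W_C$.
\end{lem}
\begin{proof}
By (A), the Frobenius slopes on $D_{\rm pst}(r_\tv)$ are the strictly increasing integers $i-1-\lambda_{v,i}$, which are also the jumps of the Hodge filtration. The sum of the first $j$ slope spaces is stable under Frobenius, monodromy and the Galois action. It satisfies $t_H\geq t_N$, hence $t_H=t_N$ by weak admissibility, so it comes from a subrepresentation. Thus $r_\tv$ is upper triangular with diagonal $((\xi\lambda)_{v,i}\varepsilon^{1-i})_i$. Now reduce and apply Lemma \ref{flag}.
\end{proof}

\subsection{The principal series that occur}

We show that only the $I(\chi_w)$ with $w\in W_C$ can contribute to the socle of $S_\m$, and that they all do at a suitable level.

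\begin{prop}\label{only}
Let $\chi:T\to k^\times$ be a smooth character. If a subrepresentation $A$ of $I(\chi)$ has a nonzero map to $S_\m$, then $\chi=\chi_w$ for some $w\in W_C$.
\end{prop}
\begin{proof}
By Proposition \ref{gen}(i), the map is nonzero on $A^{\Iw_1}$. By Lemma \ref{scalar}, $S_\m^{\Iw_1}$ therefore contains a nonzero vector on which $Z_t$ acts by $\chi(t)$ for all $t\in T^{++}$. The space $S^{\Iw_1}$ is the reduction of the module $\Lambda$ of $\mathcal O$-valued functions on the finite set $Y/\Iw_1$. The Deligne--Serre lemma (\cite[Lemme 6.11]{DS}), applied to $\TT$ and the $Z_t$, gives a lift $\pi$ of weight $0$ such that each $Z_t$ acts on $\pi^{\Iw_1}\neq0$ by a scalar lifting $\chi(t)$.

Choose a common eigenvector of the $U_t$ in $\pi^{\Iw_1}$, with character $\xi$. Then $\pi$ is a quotient of $I(\xi)$ by Proposition \ref{adj}. For $t\in T^{++}$, each $\xi^{(w)}(t)$ is integral, since it is an eigenvalue of $\theta_w(t)$ on $\Lambda$. Moreover $\sum_w\xi^{(w)}(t)$ lifts $\chi(t)$. Distinct nonzero multiplicative functions on the semigroup $T^{++}$ are linearly independent, so some $\xi^{(w)}$ reduces to $\chi$ on $T^{++}$. It then takes unit values and reduces to $\chi$ on all of $T$. Thus $\pi$ is ordinary of character $\xi^{(w)}$, and Lemma \ref{slopes} applies.
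\end{proof}

\begin{prop}\label{all}
Under the hypotheses of Theorem \ref{main}\textup{(ii)}, there is a level $(U^p,\Sigma)$ such that $I(\chi_w)$ embeds in $S[\m]$ for all $w\in W_C$.
\end{prop}
\begin{proof}
Step 1: We show that an ordinary vector of weight $F(\lambda)$ gives an unramified ordinary lift of weight $\lambda$ and the same level.\\
By (B) and the Deligne--Serre lemma, there is an unramified lift $\pi\otimes L(\lambda)$ such that the $\lambda(t_{v,j})[Kt_{v,j}K]$ act on $\pi^K$ by units. Write $\pi$ as a subquotient of $I(\xi)$ with $\xi$ unramified. Then $p^{j(j-1)/2}[Kt_{v,j}K]$ acts by the $j$-th elementary symmetric function of the numbers $\xi_{v,i}(p)p^{i-1}$. By the Newton polygon, these numbers can be reordered so that their valuations are $i-1-\lambda_{v,i}$. For this ordering $\xi\lambda$ takes unit values.

\medskip\noindent
Step 2: For $w\in W_C$, we find an unramified ordinary lift of strictly dominant weight whose character reduces to $\chi_w$.\\
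Choose $\lambda$ with $\lambda_{v,1}>\dots>\lambda_{v,n}$ reducing to $\chi_w$ on $T_0$. By Lemma \ref{flag} we can apply (C) to $\rbar_\tv$, with $\mu_i=\psi_{v,w_v(i)}$ and $a_i=\lambda_{v,i}+1-i$, and pick a lift $\rho_v$ as described there. Since $\rbar$ is modular and ordinary, the hypotheses of (D) hold by Step 1 and the proof of Lemma \ref{slopes}. We get an unramified lift $\pi\otimes L(\lambda)$. By (C), each of its $r_\tv$ is upper triangular with diagonal $((\xi\lambda)_{v,i}\varepsilon^{1-i})_i$, where $\xi$ is unramified and $\xi\lambda$ lifts $\chi_w$. As $\pi$ is a subquotient of some principal series, (A) shows that it is a subquotient of $I(\xi)$.

\medskip\noindent
Step 3: We show that such a lift gives an embedding $I(\chi_w)\hookrightarrow S[\m]$ at its level.\\
For each $v$ the integers $i-1-\lambda_{v,i}$ differ by at least $2$, so $I(\xi)$ is irreducible and equal to $\pi$. If $x_\lambda\in L(\lambda)$ is a highest weight vector, then $\phi\otimes x_\lambda$ is a continuous function on $Y$ which is fixed by $N_0$ and on which $U_t$ acts by $(\xi\lambda)(t)$. Scale it to have supremum norm $1$ and reduce it. This gives a nonzero $\chi_w$-eigenvector in $S[\m]\otimes_k\overline k$, hence one in $S[\m]$. Proposition \ref{adj} provides a nonzero map $I(\chi_w)\to S[\m]$, which is injective by irreducibility.

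Finally, a lift remains one when $U^p$ shrinks and $\Sigma$ grows, so one level serves for all $w$.
\end{proof}

\subsection{Proof of the main theorem}

We now combine the local and global statements.

\begin{proof}[Proof of Theorem \ref{main}]
For $w\in W_C$, let $d_w$ be the multiplicity of $I(\chi_w)$ in the socle of $S[\m]$. It is finite since $S$ is admissible, and (ii) will follow from Proposition \ref{all}.

By (\ref{out}), Lemma \ref{socle} and Proposition \ref{only}, no constituent of $\Pi_w/I(\chi_w)$ maps non-trivially to $S_\m$. Applying Corollary \ref{extend} along a composition series, we see that restriction
$$\Hom_G(\Pi_w,S_\m)\longrightarrow\Hom_G(I(\chi_w),S_\m)$$
is bijective. It is $\TT$-linear, so the same holds with $S[\m]$ in place of $S_\m$. The inclusion of $\oplus_wI(\chi_w)^{\oplus d_w}$ in $S[\m]$ therefore extends to a map
$$\iota:\bigoplus_{w\in W_C}\Pi_w^{\oplus d_w}\longrightarrow S[\m]^{\ord}.$$
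By Lemma \ref{socle} it is injective on the socle, hence injective.

A nonzero subrepresentation of $S[\m]^{\ord}$ is admissible, so it contains an irreducible subrepresentation $\tau$. By definition, $\tau$ is a quotient of a subrepresentation of some $I(\chi)$. Proposition \ref{only} gives $\chi=\chi_w$ with $w\in W_C$. Since $I(\chi_w)$ is irreducible, $\tau\cong I(\chi_w)$, and $\tau$ lies in the image of $\iota$ by the choice of $d_w$. So $\iota$ is essential.
\end{proof}

\begin{rem}\label{level}
In \cite[Thm.\ 4.4.7]{BH} the $\rbar_\tv$ are generic on inertia. The $\chi_w|_{T_0}$ are then distinct, and each is the reduction of a strictly dominant restricted weight $\lambda_w$. The levels allowed there carry an ordinary vector of weight $F(\lambda_w)$ for every $w\in W_C$. All $d_w$ are positive at any such level. Indeed, Step 1 of the proof of Proposition \ref{all} gives an unramified ordinary lift of weight $\lambda_w$. By Lemma \ref{slopes} its character reduces to some $\chi_{w'}$, and restricting to $T_0$ shows that $w'=w$. Step 3 then applies.
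\end{rem}

\end{document}
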